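\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\act}{\triangleright}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Globalization of partial coactions]{A short proof of the globalization theorem for partial coactions of $C^{*}$-quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kraken, Quast and Timmermann showed that an injective, weakly continuous, regular partial coaction of a $C^{*}$-quantum group with the slice map property has exactly one minimal dilation. We give a shorter proof. Existence follows from the fact that the kernel of an equivariant map is invariant, and uniqueness from the fact that the annihilator of an invariant set is invariant. The lemma behind the second fact also allows us to show that the enveloping coaction is a nondegenerate $*$-homomorphism, a point not addressed in the original proof.
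\end{abstract}

\maketitle

\section{Introduction}

An action of a group on a $C^{*}$-algebra induces a partial action on every ideal, and the globalization problem asks to what extent this process can be reversed; see \cite{abadie}, \cite{exel}. For the partial coactions of Hopf algebras defined in \cite{caenepeel}, the problem was solved by Alves and Batista \cite{alves}. Later algebraic developments can be found in \cite{ferrazza}, \cite{saracco}. Kraken, Quast and Timmermann \cite{kqt} brought partial coactions into the setting of $C^{*}$-quantum groups and obtained a globalization theorem there.

This article contains a short proof of their theorem, in the following form.

\begin{theorem*}
Suppose that $\delta$ is an injective, regular partial coaction of a $C^{*}$-quantum group $(A,\Delta)$ and that $A$ has the slice map property. Then $\delta$ admits a minimal dilation, and any two minimal dilations are isomorphic. If $\delta$ is weakly continuous, then the coaction of a minimal dilation is a nondegenerate $*$-homomorphism.
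\end{theorem*}

Coactions are understood to be injective. This is also assumed in the proof of \cite[Lemma 9.12]{kqt}, and uniqueness is false without it (Example \ref{example:injective}). By the last assertion, the main theorem of \cite{kqt} holds whether or not nondegeneracy is made part of the definition of a coaction.

In \cite{kqt}, existence is reached by way of an auxiliary algebra $C\boxtimes A$. It is cut out by four conditions, and each of them is shown to be stable under translation. Uniqueness is proved by splitting a minimal dilation into two direct summands and treating these separately. We need neither the auxiliary algebra nor the splitting. Both halves of the theorem follow from one principle: a closed invariant subalgebra that contains $C$ contains the algebra generated by $C$ and its translates. For existence, we apply this principle to a kernel, whose invariance requires no computation. For uniqueness, we apply it to an annihilator, whose invariance is our only lemma.

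Several ingredients are due to others. The enveloping algebra and the comparison map are those of \cite[Theorem 9.6, Proposition 9.11]{kqt}, and the former goes back to \cite{alves}. That uniqueness rests on the self-adjointness of the dual algebra $\hat{A}$ can already be seen in \cite[Lemma 9.12]{kqt}. Our use of support projections is modelled on \cite[Lemma 6.4]{kv} and \cite[Proposition 3.1]{kasprzak}, which concern quantum groups with Haar weights and no coefficient algebra. The slice map property enters at a single point, and we do not settle the question, raised in \cite{kqt}, whether it can be omitted.

The plan is as follows. Section \ref{sec:prelim} lists the definitions and the quoted facts. In Section \ref{sec:invariant}, we prove the lemma, and in Section \ref{sec:minimal}, existence and uniqueness. These two sections replace the proof in \cite{kqt}. Section \ref{sec:nondegenerate} treats nondegeneracy and has no counterpart there.

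\section{Preliminaries} \label{sec:prelim}

\subsection*{Conventions and notation}
Square brackets denote closed linear spans, and $\otimes$ is the minimal tensor product. A $*$-homomorphism $f\colon D\to M(E)$ is \emph{nondegenerate} if $[f(D)E]=E$, and then its extension to $M(D)$ is also called $f$. Representations on Hilbert spaces are always nondegenerate. Subscripts as in $W_{23}$ refer to legs.

The slice maps $\id\otimes\omega\colon M(D\otimes A)\to M(D)$, where $\omega\in A^{*}$, separate points and commute with nondegenerate $*$-homomorphisms applied to the first leg. By Cohen's factorization theorem, each $\omega$ has the form $\omega'(\,\cdot\,a)$. Thus the slices of $z$ are the slices of the products $z(1\otimes a)$ with $a\in A$.

\subsection*{$C^{*}$-quantum groups}
Throughout, $(A,\Delta)$ is a $C^{*}$-quantum group, that is, the $C^{*}$-bialgebra associated to a modular multiplicative unitary $W$ on $H\otimes H$. In particular, $\Delta\colon A\to M(A\otimes A)$ is nondegenerate and coassociative. Sections \ref{sec:invariant} and \ref{sec:minimal} use only the following basic properties \cite{soltan}, \cite{woronowicz}.
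\begin{itemize}
\item[(Q1)] $A$ and $\hat{A}=[(\id\otimes\omega)(W):\omega\in\mathcal{B}(H)_{*}]$ are nondegenerate $C^{*}$-algebras on $H$, the unitary $W$ lies in $M(\hat{A}\otimes A)$, and $\Delta(a)=W(a\otimes 1)W^{*}$ for all $a\in A$.
\end{itemize}
In Section \ref{sec:nondegenerate}, we use two further standard facts.
\begin{itemize}
\item[(Q2)] There are a representation $\pi$ of $A$ on a Hilbert space $K$ and a unitary $V\in M(A\otimes\mathcal{K}(K))$ such that $(\id\otimes\pi)\Delta(a)=V(1\otimes\pi(a))V^{*}$ for all $a\in A$. They come from an anti-Heisenberg pair \cite[\S 3]{mrw:twisted}.
\item[(Q3)] If $x\in M(A)$ and $\Delta(x)=x\otimes 1$, then $x\in\C 1$ \cite[\S 2]{mrw:hom}.
\end{itemize}

\subsection*{The slice map property}
This property of $A$ \cite{wassermann} means that for all $C^{*}$-algebras $D\subseteq E$, an element of $E\otimes A$ belongs to $D\otimes A$ as soon as all of its slices belong to $D$.

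\subsection*{Partial coactions and dilations}
We follow the terminology of \cite{kqt}. A \emph{partial coaction} on a $C^{*}$-algebra $C$ is a $*$-homomorphism $\delta\colon C\to M(C\otimes A)$ that is strict (it has an extension to $M(C)$ which is strictly continuous on the unit ball) and satisfies $\delta(C)(1\otimes A)\subseteq C\otimes A$ and
\begin{align} \label{eq:partial}
(\delta\otimes\id)\delta(c)=(\id\otimes\Delta)(\delta(c))\,(\delta(1)\otimes 1) \quad (c\in C).
\end{align}
Taking adjoints moves the factor $\delta(1)\otimes 1$ to the left, where it stands in \cite{kqt}. We put $\omega\act c=(\id\otimes\omega)\delta(c)\in C$. One calls $\delta$ \emph{weakly continuous} if $[A^{*}\act C]=C$, and \emph{regular} if
\begin{align*}
(\id\otimes\Delta)(\delta(C))\,(1\otimes 1\otimes A)\subseteq M(C\otimes A)\otimes A.
\end{align*}

By a \emph{coaction} on a $C^{*}$-algebra $B$, we mean an injective $*$-homomorphism $\beta\colon B\to M(B\otimes A)$ such that $\beta(B)(1\otimes A)\subseteq B\otimes A$ and
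\begin{align} \label{eq:coaction}
(\beta\otimes\id)(\beta(b)(1\otimes a))=(\id\otimes\Delta)(\beta(b))\,(1\otimes 1\otimes a) \quad (b\in B,\ a\in A).
\end{align}
This is coassociativity, written so as to make sense before $\beta$ is known to be nondegenerate. Again we put $\omega\act b=(\id\otimes\omega)\beta(b)\in B$.

A \emph{dilation} of $\delta$ is a triple $(B,\beta,\iota)$, where $\beta$ is a coaction on $B$ and $\iota\colon C\to B$ is an injective $*$-homomorphism with
\begin{align} \label{eq:dilation}
\beta(\iota(c))(\iota(c')\otimes a)=(\iota\otimes\id)(\delta(c)(c'\otimes a)) \quad (c,c'\in C,\ a\in A).
\end{align}
Slicing this equation gives
\begin{align} \label{eq:sliced}
(\omega\act\iota(c))\,\iota(c')=\iota((\omega\act c)c') \quad (c,c'\in C,\ \omega\in A^{*}).
\end{align}
The dilation is \emph{minimal} if the set $\iota(C)\cup(A^{*}\act\iota(C))$ generates the $C^{*}$-algebra $B$. This set is self-adjoint, so it then generates $B$ as a Banach algebra as well. An \emph{isomorphism} from $(B,\beta,\iota)$ to $(B',\beta',\iota')$ is a $*$-isomorphism $\phi\colon B\to B'$ with $\phi\circ\iota=\iota'$ and $(\phi\otimes\id)\circ\beta=\beta'\circ\phi$.

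\section{Invariant subsets} \label{sec:invariant}

Right translation of vector-valued functions on a group has the following analogue.

\begin{definition}
Let $D$ be a $C^{*}$-algebra and write $\Delta_{D}=\id_{D}\otimes\Delta$. The \emph{translates} of $x\in M(D\otimes A)$ are the elements
\begin{align*}
\omega\act x:=(\id_{D\otimes A}\otimes\omega)\Delta_{D}(x)\in M(D\otimes A) \quad (\omega\in A^{*}).
\end{align*}
A subset $Y$ of $M(D\otimes A)$, or of a $C^{*}$-algebra with a coaction, is \emph{invariant} if $A^{*}\act Y\subseteq Y$. A map is \emph{equivariant} if it commutes with $\omega\act{}$ for all $\omega\in A^{*}$.
\end{definition}

\begin{remark} \label{remark:equivariant}
Equivariant maps preserve invariance under images and preimages. We use three kinds of such maps.
\begin{enumerate}
\item If $f\colon D\to M(E)$ is nondegenerate, then $f\otimes\id\colon M(D\otimes A)\to M(E\otimes A)$ is equivariant.
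\item The map $\Delta_{D}\colon M(D\otimes A)\to M((D\otimes A)\otimes A)$ is equivariant, by coassociativity of $\Delta$.
\item The slices of \eqref{eq:coaction} are the equations $\beta(\omega\act b)=\omega\act\beta(b)$. So \eqref{eq:coaction} holds if and only if $\beta\colon B\to M(B\otimes A)$ is equivariant.
\end{enumerate}
\end{remark}

Let $Y\subseteq M(D\otimes A)$ be invariant and let $\rho$ be a representation of $D\otimes A$ on a Hilbert space $L$. The projection $P$ onto $[\rho(Y)L]$ will be called the \emph{support} of $\rho(Y)$. For every representation $\sigma$ of $A$,
\begin{align} \label{eq:support}
((1-P)\otimes 1)\cdot(\rho\otimes\sigma)(\Delta_{D}(y))=0 \quad (y\in Y),
\end{align}
because the slice of this operator by a normal functional $\omega$ is $(1-P)\rho((\omega\circ\sigma)\act y)=0$.

\begin{lemma} \label{lemma:main}
Let $Y\subseteq M(D\otimes A)$ be invariant.
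\begin{enumerate}
\item For every representation $\theta$ of $D$, the support of $(\theta\otimes\id)(Y)$ commutes with $1\otimes\hat{A}$.
\item The annihilator $\{x\in M(D\otimes A):xY=0\}$ is invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\rho=\theta\otimes\id$ and let $P$ be the support of $\rho(Y)$.

(1) By (Q1) and \eqref{eq:support}, we have $(1-P)_{12}W_{23}\rho(y)_{12}W_{23}^{*}=0$ for all $y\in Y$. Hence $(1-P)_{12}W_{23}P_{12}=0$, and slicing the third leg gives $(1-P)(1\otimes\hat{A})P=0$. As $\hat{A}$ is self-adjoint, the claim follows.

(2) Take $\theta$ faithful. If $xY=0$, then $\rho(x)P=0$. By (1), $P_{12}$ commutes with $W_{23}$, so that for all $y\in Y$,
\begin{align*}
(\rho\otimes\id)(\Delta_{D}(x)(y\otimes 1))=W_{23}\,\rho(x)_{12}\,W_{23}^{*}\,P_{12}\,\rho(y)_{12}=0.
\end{align*}
Thus $\Delta_{D}(x)(y\otimes 1)=0$, and slicing gives $(\omega\act x)y=0$ for all $\omega\in A^{*}$.
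\end{proof}

\section{Minimal dilations} \label{sec:minimal}

In this section, $A$ has the slice map property and $\delta$ is an injective, regular partial coaction on $C$. Let
\begin{align*}
G:=C^{*}\bigl(\delta(C)\cup(A^{*}\act\delta(C))\bigr)\subseteq M(C\otimes A).
\end{align*}
We begin with existence:

\begin{proposition} \label{proposition:existence}
The map $\Delta_{C}$ induces a coaction $\gamma$ on $G$ whose slices are the translations of $M(C\otimes A)$, and $(G,\gamma,\delta)$ is a minimal dilation of $\delta$.
\end{proposition}
\begin{proof}
Put $G^{+}=G+\C 1\subseteq M(C\otimes A)$. By Remark \ref{remark:equivariant} (1), $M(G^{+}\otimes A)$ embeds equivariantly into $M((C\otimes A)\otimes A)$, as the idealizer of $G^{+}\otimes A$. Consider
\begin{align*}
N:=\{z\in M((C\otimes A)\otimes A): z(1\otimes A)\cup(1\otimes A)z\subseteq G\otimes A\}.
\end{align*}
If $1\in G$, then $N=M(G^{+}\otimes A)$. Otherwise, $N$ is the kernel of $\chi\otimes\id$ on $M(G^{+}\otimes A)$, where $\chi$ is the character of $G^{+}$ with kernel $G$. In both cases, $N$ is an invariant $C^{*}$-algebra.

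For $c\in C$ and $a\in A$, the element $\Delta_{C}(\delta(c))(1\otimes a)$ lies in $M(C\otimes A)\otimes A$ by regularity. Its slices are translates of $\delta(c)$, so it lies in $G\otimes A$ by the slice map property. Taking adjoints, we see that the invariant $C^{*}$-algebra $\Delta_{C}^{-1}(N)$ contains $\delta(C)$. Hence it contains $G$.

Let $j\colon G^{+}\to M(G)$ be the canonical unital map and put $\gamma=(j\otimes\id)\circ\Delta_{C}|_{G}$. Then
\begin{align*}
\gamma(g)(1\otimes a)=\Delta_{C}(g)(1\otimes a)\in G\otimes A \quad (g\in G,\ a\in A).
\end{align*}
So $\gamma$ is injective, like $\Delta_{C}$, and $(\id\otimes\omega)\gamma(g)$ is the translate $\omega\act g$. As a composition of equivariant maps, $\gamma$ is equivariant, and therefore a coaction by Remark \ref{remark:equivariant} (3). Multiplying \eqref{eq:partial} on the right by $\delta(c')\otimes a$ gives \eqref{eq:dilation} for $\beta=\gamma$ and $\iota=\delta$. Minimality holds by the definition of $G$.
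\end{proof}

Uniqueness comes from the invariance of annihilators:

\begin{proposition} \label{proposition:uniqueness}
Every minimal dilation $(B,\beta,\iota)$ of $\delta$ is isomorphic to $(G,\gamma,\delta)$.
\end{proposition}
\begin{proof}
By \eqref{eq:sliced} and minimality, $\iota(C)$ is an ideal of $B$. Let $r\colon B\to M(C)$ be the associated $*$-homomorphism, so that $r\circ\iota=\id_{C}$, and put
\begin{align*}
\phi:=(r\otimes\id)\circ\beta\colon B\to M(C\otimes A).
\end{align*}
This map is equivariant by Remark \ref{remark:equivariant}, and applying $r\otimes\id$ to \eqref{eq:dilation} gives $\phi\circ\iota=\delta$. Thus $\phi$ maps the generators of $B$ onto those of $G$, and $\phi(B)=G$.

The ideal $J=\ker\phi$ is invariant, and $\iota(C)J\subseteq\iota(C)\cap J=0$ because $\delta$ is injective. By Lemma \ref{lemma:main} (2), applied to $Y=\beta(J)$, the closed subalgebra
\begin{align*}
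\{b\in B:\beta(b)\beta(J)=0\}
\end{align*}
is invariant. It contains $\iota(C)$ and hence is all of $B$. Therefore $\beta(J)=0$, and so $J=0$. Finally, $(\phi\otimes\id)\circ\beta=\gamma\circ\phi$, because the two sides have the same slices by equivariance.
\end{proof}

\begin{remark}
The isomorphism is unique, since it is prescribed on generators. The proof of Proposition \ref{proposition:existence} applies to any $C^{*}$-bialgebra with the slice map property, with the proviso that injectivity of $\gamma$ relies on injectivity of $\Delta$.
\end{remark}

Injectivity of $\beta$ cannot be dropped, even for the trivial group:

\begin{example} \label{example:injective}
Let $A=C=\C$ and $\delta=\id$, so that $G=\C$. Put $B=\C^{2}$, $\beta(s,t)=(s,s)$ and $\iota(s)=(s,0)$. Then $\beta$ is unital, \eqref{eq:coaction} and \eqref{eq:dilation} hold, and $B$ is generated by $\iota(1)$ and $\beta(\iota(1))$. But $B\not\cong G$.
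\end{example}

\section{Nondegeneracy} \label{sec:nondegenerate}

It remains to prove the last assertion of the theorem. It does not follow formally from the construction, since it fails for $C^{*}$-bialgebras:

\begin{example}
In the bialgebra of functions on the multiplicative monoid $\{0,1\}$, the characteristic function $p$ of $\{1\}$ satisfies $\Delta(p)=p\otimes p$. So $\delta(1)=p$ defines an injective, weakly continuous, regular partial coaction on $\C$. Here $G=\C p$ and $\gamma(p)=p\otimes p\neq p\otimes 1$.
\end{example}

For $C^{*}$-quantum groups, the first part of Lemma \ref{lemma:main} rules this out:

\begin{proposition} \label{proposition:nondegenerate}
A coaction $\beta$ of $(A,\Delta)$ on a $C^{*}$-algebra $B$ with $[(A^{*}\act B)B]=B$ is a nondegenerate $*$-homomorphism.
\end{proposition}
\begin{proof}
Put $Y=\beta(B)$, an invariant subset of $M(B\otimes A)$. Every proper closed right ideal of a $C^{*}$-algebra is annihilated by a state \cite[Theorem 2.9.5]{dixmier}. If $[Y(B\otimes A)]$ were proper, the cyclic vector of such a state would be orthogonal to the ranges of all elements of $Y$. So it suffices to show that $\rho(Y)$ has support $1$ for every representation $\rho$ of $B\otimes A$ on a Hilbert space $L$.

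Write $\rho(b\otimes a)=\theta(b)\sigma(a)$ with commuting representations $\theta$ and $\sigma$. Take $\pi$ and $V$ as in (Q2), and put $W'=(\id\otimes\pi)(W)$. Let $P$ and $Q$ be the supports of $(\theta\otimes\id)(Y)$ and $(\theta\otimes\pi)(Y)$. Computing $(\theta\otimes\id\otimes\pi)\Delta_{B}(y)$ once by (Q1) and once by (Q2), we get
\begin{align*}
W'_{23}\,(\theta\otimes\id)(y)_{12}\,(W'_{23})^{*}=V_{23}\,(\theta\otimes\pi)(y)_{13}\,V_{23}^{*} \quad (y\in Y)
\end{align*}
on $L\otimes H\otimes K$. By Lemma \ref{lemma:main} (1), $P_{12}$ commutes with $W'_{23}$, so passing to supports gives
\begin{align} \label{eq:PQ}
P_{12}=V_{23}Q_{13}V_{23}^{*}.
\end{align}

Let $x=(\mu\otimes\id)(P)$, where $\mu\in\mathcal{B}(L)_{*}$. By \eqref{eq:PQ}, $x\otimes 1$ lies in $V(1\otimes\mathcal{B}(K))V^{*}\subseteq M(A\otimes\mathcal{K}(K))$, whence $x\in M(A)$. Since $x$ commutes with $\hat{A}$, we have $\Delta(x)=x\otimes 1$, and $x$ is a scalar by (Q3). Consequently, $P=e\otimes 1$ for a projection $e$ on $L$. Slicing the equation $((1-e)\otimes 1)(\theta\otimes\id)(Y)=0$ yields $(1-e)\theta(A^{*}\act B)=0$. The hypothesis now forces $e=1$, and then $Q=1$ by \eqref{eq:PQ}.

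Finally, the unitary $U=(\sigma\otimes\id)(V)$ commutes with $\theta(B)\otimes 1$, so (Q2) implies
\begin{align*}
(\rho\otimes\pi)(\Delta_{B}(y))=U\,(\theta\otimes\pi)(y)\,U^{*} \quad (y\in Y).
\end{align*}
As $Q=1$, the ranges of these operators span a dense subspace of $L\otimes K$. By \eqref{eq:support}, the support of $\rho(Y)$ is $1$.
\end{proof}

Together with Propositions \ref{proposition:existence} and \ref{proposition:uniqueness}, the next statement completes the proof of the theorem.

\begin{corollary}
If $(B,\beta,\iota)$ is a minimal dilation of a weakly continuous partial coaction on $C$, then $\beta$ is nondegenerate.
\end{corollary}
\begin{proof}
The closed right ideal $[(A^{*}\act B)B]$ contains $A^{*}\act\iota(C)$. By \eqref{eq:sliced} and weak continuity, it also contains $\iota([(A^{*}\act C)C])=\iota(C)$. By minimality it equals $B$, and Proposition \ref{proposition:nondegenerate} applies.
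\end{proof}

\begin{thebibliography}{99}

\bibitem{abadie}
F.~Abadie, \emph{Enveloping actions and Takai duality for partial actions}, J. Funct. Anal. \textbf{197} (2003), 14--67.

\bibitem{alves}
M.~M.~S. Alves and E.~Batista, \emph{Globalization theorems for partial Hopf (co)actions, and some of their applications}, Contemp. Math. \textbf{537} (2011), 13--30; arXiv:1005.2647.

\bibitem{ferrazza}
M.~M. Alves and T.~L. Ferrazza, \emph{Partial coactions of Hopf algebras on nonunital algebras and categories}, preprint (2026), arXiv:2611.01231.

\bibitem{caenepeel}
S.~Caenepeel and K.~Janssen, \emph{Partial (co)actions of Hopf algebras and partial Hopf-Galois theory}, Comm. Algebra \textbf{36} (2008), 2923--2946.

\bibitem{dixmier}
J.~Dixmier, \emph{$C^{*}$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{exel}
R.~Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Math. Surveys Monogr., vol. 224, Amer. Math. Soc., 2017.

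\bibitem{kasprzak}
P.~Kasprzak and F.~Khosravi, \emph{Coideals, quantum subgroups and idempotent states}, Q. J. Math. \textbf{68} (2017), 583--615; arXiv:1606.00576.

\bibitem{kqt}
F.~Kraken, P.~Quast, and T.~Timmermann, \emph{Partial actions of $C^{*}$-quantum groups}, Banach J. Math. Anal. \textbf{12} (2018), 843--872; arXiv:1703.06546.

\bibitem{kv}
J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 837--934.

\bibitem{mrw:hom}
R.~Meyer, S.~Roy, and S.~L. Woronowicz, \emph{Homomorphisms of quantum groups}, M\"unster J. Math. \textbf{5} (2012), 1--24; arXiv:1011.4284.

\bibitem{mrw:twisted}
R.~Meyer, S.~Roy, and S.~L. Woronowicz, \emph{Quantum group-twisted tensor products of $C^{*}$-algebras}, Internat. J. Math. \textbf{25} (2014), 1450019.

\bibitem{saracco}
P.~Saracco and J.~Vercruysse, \emph{Globalization for geometric partial comodules}, arXiv:2001.07669.

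\bibitem{soltan}
P.~M. So{\l}tan and S.~L. Woronowicz, \emph{A remark on manageable multiplicative unitaries}, Lett. Math. Phys. \textbf{57} (2001), 239--252.

\bibitem{wassermann}
S.~Wassermann, \emph{The slice map problem for $C^{*}$-algebras}, Proc. London Math. Soc. (3) \textbf{32} (1976), 537--559.

\bibitem{woronowicz}
S.~L. Woronowicz, \emph{From multiplicative unitaries to quantum groups}, Internat. J. Math. \textbf{7} (1996), 127--149.

\end{thebibliography}

\end{document}
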